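\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{recipe*}{Recipe for trisections with $k_1=0$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sk}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\KhR}{KhR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Skein lasagna modules from two sectors of a trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homology grading of the $\mathfrak{gl}_N$ skein lasagna module is
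the constant term of an action of the group $\Hom(H_2,(R[x]/x^N)^\times)$, and we
use this action to split the maps induced by homologically independent $3$-handles.
As an application, the module of a closed trisected $4$-manifold with $b_1=0$ is a
direct summand of the module of the union of two sectors. The summand is cut out by
explicit equations that can be read off from the intersection form. The result holds
for every $N$, once the order of the first homology group is inverted.
\end{abstract}
\maketitle

\section{Introduction}

Morrison, Walker and Wedrich \cite{MWW2} extended the $\mathfrak{gl}_N$ link homology
of Khovanov and Rozansky \cite{KR} to an invariant $\Sk(X,L)$ of a smooth oriented
$4$-manifold $X$ and a framed link $L\subset\partial X$, the skein lasagna module.
Its definition is recalled in Section~\ref{sec:background}. Ren and Willis \cite{RW}
showed that it distinguishes exotic compact $4$-manifolds. A recent preprint of
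OpenAI announces that it also distinguishes homotopy $4$-spheres; see \cite{AP,Sa}
for accounts of that claim, which is not used here. Effective descriptions of the
module of a \emph{closed} manifold are therefore of particular interest.

Two general descriptions are available. Manolescu, Walker and Wedrich \cite{MWW1},
building on the $2$-handle formula of Manolescu and Neithalath \cite{MN}, start from
a handle decomposition; see also \cite{MSW}. Each $3$-handle imposes relations, and
to write them down one has to locate its attaching sphere, which neither a Kirby
diagram nor a trisection diagram displays. Blackwell, Krushkal and Luo \cite{BKL}
start from a trisection $X=X_1\cup X_2\cup X_3$. They tensor together bimodules for
the three sectors, take Hochschild homology, and then identify the results for all
finite subsets of the central surface. In both descriptions the manifold is closed
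up by passing to a quotient, so showing that a class survives requires control of
all the new relations.

We prove that when $b_1(X)=0$ this last step can be replaced by the solution of
explicit linear equations. Write $A=R[x]/(x^N)$ for the homology of the unknot over
the ground ring $R$. Given a homomorphism $\chi$ from the second homology of a
$4$-manifold to the units of $A$, decorate each component $C$ of a lasagna filling by
$\chi([C])$. This operation respects the skein relations
(Theorem~\ref{thm:action}). Constant units record the usual homology grading. The
units with constant term $1$ give an additional, unipotent symmetry, and our main
result (Theorem~\ref{thm:trisection}) identifies its invariants.

\begin{theorem*}
Let $X=X_1\cup X_2\cup X_3$ be a $(g;k_1,k_2,k_3)$-trisection of a closed
$4$-manifold, and put $W=X_1\cup X_2$. Suppose that $H_1(X)$ is finite, of order $d$
invertible in $R$. Choose a projection $\lambda$ of $H_2(W;\Z[1/d])$ onto the
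radical of its intersection form. Let $\Sk(W)^\lambda\subset\Sk(W)$ consist of the
elements fixed by the unipotent symmetries that factor through $\lambda$. Then for
every $\beta\in H_2(W)$, with image $\alpha\in H_2(X)$, inclusion induces an
isomorphism
\[
   \Sk(W;\beta)^\lambda\ \xrightarrow{\ \cong\ }\ \Sk(X;\alpha).
\]
Moreover, $\Sk(W;\beta)$ is the tensor product of $\Sk(X;\alpha)$ with a polynomial
ring on $k_3(N-1)$ generators.
\end{theorem*}

In particular, the theorem holds over $\Z$ whenever $H_1(X)=0$, whatever the
fundamental group. It follows from a statement about arbitrary homologically
independent $3$-handles, in the presence of a boundary link
(Theorem~\ref{thm:handles}). When one sector is a ball, the case singled out in
\cite{BKL} as the most accessible, the answer takes the following form
(Corollary~\ref{cor:cables}).

\begin{recipe*}
Present $X_1\cup X_2$ by a framed link in $S^3$, and form the cabled
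Khovanov--Rozansky homology of that link. Over $\Q$, each homology summand of
$\Sk(X)$ is the joint kernel, on one summand of the cabled homology, of $k_3(N-1)$
commuting operators. These operators are signed power sums of dots on the strands of
the cables, with coefficients computed from the linking matrix.
\end{recipe*}

A second consequence concerns linear independence, the kind of statement at issue in
the announcement mentioned above. Let $X$ be a homology $4$-sphere, and consider
surfaces in $W$ whose components are null-homologous in $W$. Such surfaces are
independent in $\Sk(X)$ as soon as they are independent in $\Sk(W)$
(Corollary~\ref{cor:relations}). Thus a functional that separates them does not have
to be checked against the $3$-handles.

\begin{remark}
The closest earlier results are the $3$-handle formula of \cite{MWW1}, which we use,
and the computation of $\Sk(S^2\times D^2)$ in \cite{MN}, which we recover. Suppose
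that $X$ is simply connected and $R$ is a field. Then $W$ is a boundary connected sum
of a punctured copy of $X$ with copies of $S^2\times D^2$, so an abstract tensor
decomposition follows from the sum formulas of \cite{MN}. That argument does not give
equations for the summand, and it does not apply when $\pi_1(X)\neq1$. The algebra in
our proof is the fundamental theorem of Hopf modules \cite[Theorem~4.1.1]{Sw}. A
different symmetry, an action of $\mathfrak{sl}_2$ on the equivariant module, is
constructed in \cite{QRSWW}.
\end{remark}

\begin{remark}
The theorem is a reduction, and it falls short of a finite computation. The module
$\Sk(W)$ is still a limit over all cables, and when $k_1>0$ it still involves the
$1$-handle formula of \cite{MWW1}. We do not evaluate the module of any new closed
manifold, and we do not obtain new exotic manifolds.
\end{remark}

\section{Background and definitions}\label{sec:background}

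All manifolds are smooth, compact and oriented, and all links and surfaces are framed
and oriented. Homology has integer coefficients unless others are shown. Fix
$N\geq2$. The ground ring $R$ is a subring of $\Q$ or a field, and $\KhR$ denotes
$\mathfrak{gl}_N$ link homology with coefficients in $R$.

\begin{definition}[\cite{MWW2}]
A \emph{lasagna filling} $F=(S,\{(B_i,L_i,v_i)\})$ of $(X,L)$ consists of disjoint
$4$-balls $B_i$ in the interior of $X$, a surface $S$ properly embedded in their
complement, and labels $v_i\in\KhR(L_i)$. The surface meets $\partial X$ in $L$ and
$\partial B_i$ in $L_i$.

The \emph{skein lasagna module} $\Sk(X,L)$ is spanned by the fillings, subject to
multilinearity in the labels, isotopy rel boundary, and the following
\emph{substitution relation}. An input ball $(B_i,L_i,v_i)$ may be replaced by any
filling of $(B_i,L_i)$ whose evaluation in $\KhR(L_i)$ is $v_i$.
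\end{definition}

The filling $F$ has bidegree $\sum_i\deg v_i+(0,(1-N)e(S))$, where $e(S)$ is the
Euler characteristic. We omit $L$ from the notation when it is empty.

The input balls are contractible and disjoint from $L$, so the natural map
\begin{equation}\label{eq:classes}
   H_2(X,L)\longrightarrow H_2\Big(X,\,L\cup\bigcup_i B_i\Big)
\end{equation}
is an isomorphism. Hence every \emph{component} $C$ of $S$ has a class
$[C]\in H_2(X,L)$. The sum of these classes is preserved by the relations. We write
$\Sk(X,L;\alpha)$ for the summand on which the sum equals $\alpha$.

The homology of the unknot is, up to a shift, the Frobenius algebra $A=R[x]/(x^N)$,
where $\deg x=(0,2)$. Its counit satisfies $\varepsilon(x^j)=0$ for $j<N-1$ and
$\varepsilon(x^{N-1})=\pm1$. The sign is a matter of convention and plays no role.
Let $y_j=\pm x^{N-1-j}$ be the basis dual to $x^j$ under the pairing
$(a,b)\mapsto\varepsilon(ab)$. To \emph{decorate} a component of a filling by
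$a\in A$ is to replace a small disk in it by an input ball whose link is an unknot
labeled $a$. The following standard rules are instances of isotopy and substitution;
see \cite{MN,MWW1}.

\begin{itemize}
\setlength{\itemsep}{4pt}
\item[(D1)] Decorations move freely along a component, two decorations on one
component may be replaced by their product, and the decoration $1$ may be erased.
\item[(D2)] A sphere decorated by $a$ that bounds a $3$-ball disjoint from the rest
of the filling may be replaced by the scalar $\varepsilon(a)$.
\item[(D3)] A standard annulus in a $4$-ball, bounding a two-component unlink, equals
the sum over $j$ of the pair of standard disks decorated by $x^j$ and $y_j$.
\end{itemize}

Let $\Sigma\subset\partial W\setminus L$ be an oriented embedded $2$-sphere, and let
$a\in A$. Attach to $W$ a collar $\partial W\times[0,1]$ containing the surface
$(L\times[0,1])\sqcup(\Sigma\times\{\frac12\})$, with the sphere decorated by $a$.
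This defines the \emph{sphere operator}
\[
   \sigma_\Sigma(a)\colon\Sk(W,L)\longrightarrow\Sk(W,L).
\]
No choice of framing is involved, because $H^1(S^2)=0$. We need the following form of
the $3$-handle formula.

\begin{theorem}[{\cite[Section~3]{MWW1}}]\label{thm:MWW}
Let $X$ be obtained from $W$ by attaching a $3$-handle along
$\Sigma\subset\partial W\setminus L$. Then the map $\Sk(W,L)\to\Sk(X,L)$ is onto, and
its kernel is spanned by the elements
\[
   \sigma_\Sigma(a)m-\varepsilon(a)m,\qquad a\in A,\quad m\in\Sk(W,L).
\]
Attaching a $4$-handle away from $L$ induces an isomorphism.
\end{theorem}

In \cite{MWW1} the module $\Sk(X,L)$ is described as the coequalizer of the two maps
$\Sk(W,L\cup J)\to\Sk(W,L)$ that cap an equator $J$ of $\Sigma$ with its two
hemispheres. This is equivalent to the statement above. Indeed, by (D3) the source is
spanned by fillings $m$ of $(W,L)$ together with a decorated push-off of the first
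hemisphere. On such an element the two maps take the values $\varepsilon(a)m$ and
$\sigma_\Sigma(a)m$.

\section{A symmetry of the module and the splitting formula}\label{sec:main}

We construct the symmetry in Section~\ref{subsec:action} and compute its effect on
sphere operators in Section~\ref{subsec:spheres}. The splitting formula is proved in
Section~\ref{subsec:handles} and applied to trisections in
Section~\ref{subsec:trisections}.

\subsection{Decorating by homology classes}\label{subsec:action}

For a commutative $R$-algebra $B$, put
\[
   G(B)=(A\otimes B)^\times,\qquad U(B)=1+x(A\otimes B)\subset G(B).
\]
Tensor products are over $R$ unless indicated. We extend decorations $B$-linearly, so
a filling with decorations in $A\otimes B$ represents an element of
$\Sk(W,L)\otimes B$.

\begin{definition}
Let $\chi\colon H_2(W,L)\to G(B)$ be a group homomorphism. For a lasagna filling $F$,
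let $T_\chi F$ be the result of decorating every component $C$ of its surface by
$\chi([C])$.
\end{definition}

The skein relations change the set of components, so it has to be checked that this
rule is consistent.

\begin{theorem}\label{thm:action}
The rule $F\mapsto T_\chi F$ defines a $B$-linear automorphism of
$\Sk(W,L)\otimes B$ that preserves each homology summand. These automorphisms are
natural in $B$, and they satisfy $T_1=\mathrm{id}$ and
$T_\chi T_{\chi'}=T_{\chi\chi'}$.
\end{theorem}

\begin{proof}
The rule is multilinear in the labels. An isotopy carries components to components
and preserves their classes. It remains to check the substitution relation.

Let $F_1$ have surface $S$. Let $F_2$ be obtained from $F_1$ by replacing the input
ball $B_1$ with a filling whose surface is $S'\subset B_1$. A component $E$ of
$S\cup S'$ is a union of components of $S$ and components of $S'$. Its class may be
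computed relative to the input balls of $F_1$, by \eqref{eq:classes}, and there the
part of $E$ inside $B_1$ contributes nothing. Therefore
\[
   [E]=\sum_{C\subset E}[C],\qquad \chi([E])=\prod_{C\subset E}\chi([C]),
\]
where $C$ runs over the components of $S$ contained in $E$. If there are no such
components, then $\chi([E])=1$.

By (D1), we may split the decoration of $E$ into these factors and move the factor
$\chi([C])$ onto $C$. Do this for every $E$. All the new decorations now lie outside
$B_1$, where they agree with those of $T_\chi F_1$. Applying the original
substitution relation inside $B_1$ gives $T_\chi F_2=T_\chi F_1$.

Decorating changes neither the set of components nor their classes. The remaining
assertions follow from this and (D1).
\end{proof}

If $\chi$ takes values in $B^\times$, then $T_\chi$ acts on $\Sk(W,L;\beta)\otimes B$
by the scalar $\chi(\beta)$. The new information is thus carried by the subgroup $U$.

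\subsection{Spheres in the boundary}\label{subsec:spheres}

Fix disjoint oriented spheres $\Sigma_1,\dots,\Sigma_k$ in $\partial W\setminus L$,
and write $\overline\Sigma_i$ for $\Sigma_i$ with the opposite orientation. The
sphere operators of all the $\Sigma_i$ and $\overline\Sigma_i$ commute. For different
indices this holds because the spheres are disjoint. For a single index, two parallel
copies $\Sigma_i\times\{p\}$ and $\Sigma_i\times\{q\}$ in $\Sigma_i\times D^2$ are
exchanged by an isotopy of $D^2$. Let $\mathcal E\subset\End\Sk(W,L)$ be the
commutative algebra that these operators generate.

For one of these spheres $\Sigma$, collect its operators into the element
\[
   g_\Sigma=\sum_{j=0}^{N-1}y_j\otimes\sigma_\Sigma(x^j)\ \in\ A\otimes\mathcal E.
\]
It is characterized by the identity
\begin{equation}\label{eq:g}
   \sigma_\Sigma(a)=\varepsilon(a\,g_\Sigma)\qquad\text{for all } a\in A,
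\end{equation}
where $\varepsilon$ is extended $\mathcal E$-linearly. The relations of
Theorem~\ref{thm:MWW} now say simply that $g_\Sigma=1$.

\begin{lemma}\label{lem:spheres}
The following identities hold.
\begin{enumerate}
\item $g_\Sigma\,g_{\overline\Sigma}=1$.
\item $T_\chi\,g_\Sigma\,T_\chi^{-1}=\chi([\Sigma])\,g_\Sigma$, where conjugation is
applied to each coefficient of $g_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Join parallel copies $\Sigma\times\{p\}$ and $\overline\Sigma\times\{q\}$ by a
tube lying over an arc from $p$ to $q$ in $D^2$. The resulting sphere bounds the
product of that arc with the complement of a disk in $\Sigma$, and this product is a
$3$-ball. Decorate the sphere by $a$. Evaluating it by (D2), and alternatively by
cutting the tube with (D3), we obtain
\[
  \varepsilon(a)
  =\sum_j\sigma_\Sigma(ax^j)\,\sigma_{\overline\Sigma}(y_j)
  =\sum_j\varepsilon(a g_\Sigma x^j)\,\varepsilon(y_j g_{\overline\Sigma})
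  =\varepsilon(a\,g_\Sigma g_{\overline\Sigma}).
\]
This holds for all $a$ and the pairing on $A$ is perfect, so
$g_\Sigma g_{\overline\Sigma}=1$.

(2) The operator $\sigma_\Sigma(a)$ adds one component, of class $[\Sigma]$, and
leaves the classes of the other components unchanged. Hence
$T_\chi\,\sigma_\Sigma(a)=\sigma_\Sigma\big(a\,\chi([\Sigma])\big)\,T_\chi$. Now apply
\eqref{eq:g}.
\end{proof}

By part (1), the constant term $c_i$ of $g_{\Sigma_i}$ is invertible. We may
therefore write
\begin{equation}\label{eq:factor}
   g_{\Sigma_i}=c_i\,u_i,\qquad
   u_i=1+a_{i,1}x+\dots+a_{i,N-1}x^{N-1}.
\end{equation}
The coefficient of $x^j$ in $g_{\Sigma_i}$ has bidegree $(0,-2j)$ and adds
$[\Sigma_i]$ to the homology class. So $c_i$ restricts to bidegree-preserving
isomorphisms
\[
   \Sk(W,L;\beta)\longrightarrow\Sk(W,L;\beta+[\Sigma_i]),
\]
while $a_{i,j}$ has bidegree $(0,-2j)$ and preserves the homology class. In this way
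each summand $\Sk(W,L;\beta)$ becomes a graded module over the polynomial ring
\[
   P=R[\,a_{i,j}\mid 1\le i\le k,\ 1\le j\le N-1\,].
\]

We regard $P$ as the ring of functions on the group $U^k$. Thus $u=(u_1,\dots,u_k)$
is the universal point of $U(P)^k$. For $f\in P$ and $h\in U(B)^k$, we write
$f(h)\in B$ for the result of substituting the coefficients of $h$ for those of $u$.
Let $P_+=(a_{i,j})$ be the kernel of $f\mapsto f(1)$.

\subsection{Attaching $3$-handles}\label{subsec:handles}

Let $\Lambda\subset\Q$ be a subring such that $R$ is a $\Lambda$-algebra. If
$r\in\Lambda$, then every binomial coefficient $\binom rn$ lies in $\Lambda$, since it
is $p$-integral for each prime $p$ that is not invertible in $\Lambda$. The finite
binomial series $h^r=\sum_n\binom rn(h-1)^n$ therefore makes $U(B)$ into a
$\Lambda$-module.

Assume that there are homomorphisms
\begin{equation}\label{eq:dual}
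   \lambda_1,\dots,\lambda_k\colon H_2(W,L)\longrightarrow\Lambda,
   \qquad \lambda_i([\Sigma_j])=\delta_{ij}.
\end{equation}
For $\Lambda=\Q$ this says precisely that the classes of the spheres are linearly
independent.

\begin{definition}\label{def:invariants}
For $h=(h_1,\dots,h_k)\in U(B)^k$, write $T_h$ for the automorphism $T_\chi$
associated with
\[
   \chi(\gamma)=\prod_i h_i^{\lambda_i(\gamma)}.
\]
Let $\Sk(W,L)^\lambda$ be the submodule of elements $m$ such that
$T_h(m\otimes1)=m\otimes1$ for all $B$ and all $h\in U(B)^k$.
\end{definition}

By naturality, it is enough to test this condition on the universal point.

\begin{theorem}\label{thm:handles}
Let $X$ be obtained from $W$ by attaching $3$-handles along
$\Sigma_1,\dots,\Sigma_k$, followed by any number of $4$-handles away from $L$. Assume
\eqref{eq:dual}. Let $\beta\in H_2(W,L)$ have image $\alpha\in H_2(X,L)$. Then the
following maps are isomorphisms of bigraded $R$-modules:
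\begin{enumerate}
\item the map $\Sk(W,L;\beta)^\lambda\to\Sk(X,L;\alpha)$ induced by inclusion;
\item the multiplication map $P\otimes\Sk(W,L;\beta)^\lambda\to\Sk(W,L;\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=\Sk(W,L;\beta)$. We first identify $\Sk(X,L;\alpha)$ with $M/P_+M$, and then
construct a projection of $M$ onto $M^\lambda$ whose kernel is $P_+M$.

The kernel of $H_2(W,L)\to H_2(X,L)$ is generated by the classes $[\Sigma_i]$, and by
\eqref{eq:dual} it is free on them. So the lifts of $\alpha$ are the pairwise distinct
classes $\beta+\sum n_i[\Sigma_i]$, for $n\in\Z^k$. The isomorphisms $c_i$ commute with
each other and with $P$. They identify the sum of the summands indexed by these lifts
with
\[
   R[c_1^{\pm1},\dots,c_k^{\pm1}]\otimes M.
\]
By Theorem~\ref{thm:MWW} and \eqref{eq:factor}, attaching the handles sets $c_i=1$ and
$a_{i,j}=0$. Hence inclusion induces an isomorphism
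\begin{equation}\label{eq:quotient}
   M/P_+M\ \cong\ \Sk(X,L;\alpha).
\end{equation}

Apply $T_h$ at the universal point, using a second copy of $P$ as the ring of scalars
$B$. This gives a map $M\to M\otimes P$, which we write as
$m\mapsto\sum m_{(0)}\otimes m_{(1)}$. The sum is finite. The map preserves bidegree,
because each $u_i$ is homogeneous of bidegree zero. For any $B$ and $h\in U(B)^k$ we
have
\[
   T_hm=\sum m_{(1)}(h)\,m_{(0)}.
\]
Write $\sum m_{(0)}\otimes m_{(1)}\otimes m_{(2)}$ for the result of applying the map a
second time to the factor $m_{(0)}$. Theorem~\ref{thm:action} gives
\begin{equation}\label{eq:group}
\begin{gathered}
   \sum m_{(1)}(1)\,m_{(0)}=m,\\
   \sum m_{(1)}(h)\,m_{(2)}(h')\,m_{(0)}=\sum m_{(1)}(hh')\,m_{(0)}.
\end{gathered}
\end{equation}

By \eqref{eq:dual} and Lemma~\ref{lem:spheres}(2), conjugation by $T_h$ multiplies
$g_{\Sigma_i}$ by $h_i$. Since $h_i$ has constant term $1$, it fixes $c_i$ and sends
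$u_i$ to $h_iu_i$. Consequently
\begin{equation}\label{eq:translate}
   T_h\big(f(u)\,m\big)=f(hu)\,T_hm\qquad\text{for all } f\in P,\ m\in M.
\end{equation}
Equations \eqref{eq:group} and \eqref{eq:translate} are identities between polynomials
in the coefficients of $h$ and $h'$, with values in $M$. They remain true if elements
of $P$ are substituted for those coefficients and allowed to act on $M$.

Now define a bidegree-preserving map $\Pi\colon M\to M$ by
\[
   \Pi(m)=\sum m_{(1)}(u^{-1})\,m_{(0)}.
\]
It has four properties.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item[(a)] \emph{$\Pi(m)\equiv m$ modulo $P_+M$.} This follows from the first identity
in \eqref{eq:group}, since $f(u^{-1})\equiv f(1)$ modulo $P_+$.
\item[(b)] \emph{$\Pi(fm)=f(1)\,\Pi(m)$ for $f\in P$.} Substitute $h=u^{-1}$ in
\eqref{eq:translate}.
\item[(c)] \emph{$\Pi(m)\in M^\lambda$.} By \eqref{eq:translate} and \eqref{eq:group},
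\[
   T_h\Pi(m)=\sum m_{(2)}(h^{-1}u^{-1})\,m_{(1)}(h)\,m_{(0)}
            =\sum m_{(1)}(u^{-1})\,m_{(0)}=\Pi(m).
\]
\item[(d)] \emph{$\Pi(m)=m$ for $m\in M^\lambda$.} In this case
$\sum m_{(0)}\otimes m_{(1)}=m\otimes1$.
\end{enumerate}
By (b) and (c), $\Pi$ induces a map $M/P_+M\to M^\lambda$. By (a) and (d), this map is
inverse to the natural map $M^\lambda\to M/P_+M$. Together with \eqref{eq:quotient},
this proves part (1).

For part (2), define $\Phi\colon M\to P\otimes M^\lambda$ by
$\Phi(m)=\sum m_{(1)}\otimes\Pi(m_{(0)})$. The multiplication map sends $\Phi(m)$ to
\[
   \sum m_{(2)}(u)\,m_{(1)}(u^{-1})\,m_{(0)}=m,
\]
by \eqref{eq:group}. Conversely, let $m\in M^\lambda$ and $f\in P$. Then
$T_h(fm)=f(hu)m$ by \eqref{eq:translate}. Applying $\Pi$ and using (b) and (d) gives
$f(h)m$. For the universal $h$, this says that $\Phi(fm)=f\otimes m$. Thus $\Phi$ is
inverse to multiplication.
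\end{proof}

\begin{remark}
The inverse of the isomorphism in part (1) has a geometric description. Push a filling
of $X$ into $W$, and use the operators $c_i^{\pm1}$ to bring its class to $\beta$.
Decorate each component $C$ by $\prod_iu_i^{-\lambda_i([C])}$, expand in powers of
$x$, and interpret each coefficient as a combination of decorated parallel copies of
the attaching spheres. The resulting element of $\Sk(W,L)$ does not depend on how the
filling was pushed off the $3$-handles.
\end{remark}

\subsection{Application to trisections}\label{subsec:trisections}

A \emph{$(g;k_1,k_2,k_3)$-trisection} of a closed connected $4$-manifold \cite{GK} is
a decomposition $X=X_1\cup X_2\cup X_3$ with $X_i\cong\natural^{k_i}(S^1\times B^3)$.
Any two sectors meet in a genus $g$ handlebody, and all three meet in its boundary
surface. The union $W=X_1\cup X_2$ has a handle decomposition with one $0$-handle,
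$k_1$ $1$-handles and $g-k_2$ $2$-handles. The third sector is attached to $W$ as
$k_3$ $3$-handles and one $4$-handle.

\begin{theorem}\label{thm:trisection}
Suppose that $H_1(X)$ is finite, of order $d$ invertible in $R$, and put
$\Lambda=\Z[1/d]$.
\begin{enumerate}
\item The radical of the intersection form on $H_2(W;\Lambda)$ is a free direct
summand of rank $k_3$.
\item Let $\lambda=(\lambda_1,\dots,\lambda_{k_3})\colon H_2(W;\Lambda)\to\Lambda^{k_3}$
be any homomorphism that restricts to an isomorphism on the radical, and define
$\Sk(W)^\lambda$ by the formulas of Definition~\ref{def:invariants}. If
$\beta\in H_2(W)$ has image $\alpha\in H_2(X)$, then inclusion induces a bigraded
isomorphism
\[
   \Sk(W;\beta)^\lambda\cong\Sk(X;\alpha).
\]
\item There is a bigraded isomorphism
\[
   \Sk(W;\beta)\cong\Sk(X;\alpha)\otimes
   R[\,a_{i,j}\mid 1\le i\le k_3,\ 1\le j\le N-1\,],
   \qquad \deg a_{i,j}=(0,-2j).
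\]
\end{enumerate}
Every class $\alpha\in H_2(X)$ arises from some $\beta$.
\end{theorem}

\begin{proof}
Since $H_3(X)\cong H^1(X)=0$, the exact sequence of the pair $(X,W)$ reads
\[
   0\longrightarrow\Z^{k_3}\longrightarrow H_2(W)\longrightarrow H_2(X)
   \longrightarrow0.
\]
The first map sends the standard basis to the classes $[\Sigma_i]$ of the attaching
spheres. The torsion subgroup of $H_2(X)$ is isomorphic to $H_1(X)$. So
$H_2(X;\Lambda)$ is free, and the sequence splits over $\Lambda$. The intersection
form of $W$ is pulled back from that of $X$, which is nondegenerate on
$H_2(X;\Lambda)$. Hence the classes $[\Sigma_i]$ form a basis of the radical. This
proves (1) and the last assertion.

The homomorphisms $\gamma\mapsto\prod_ih_i^{\lambda_i(\gamma)}$ are exactly the
composites of $\lambda$ with $\Lambda$-linear maps $\Lambda^{k_3}\to U(B)$. Therefore
$\Sk(W)^\lambda$ is unchanged when $\lambda$ is composed with an automorphism of
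$\Lambda^{k_3}$. After such a change we have $\lambda_i([\Sigma_j])=\delta_{ij}$. Parts
(2) and (3) now follow from Theorem~\ref{thm:handles}.
\end{proof}

The attaching spheres appear in this proof but not in the statement. For an integral
homology $4$-sphere the radical is all of $H_2(W)$, so no choice remains. In that case
$\Sk(X)$ is the submodule of $\Sk(W;0)$ fixed by all the automorphisms $T_\chi$.

\section{Explicit equations and consequences}\label{sec:consequences}

In characteristic zero the invariants are described by finitely many linear operators.
Let $R=\Q$. For a homomorphism $\mu\colon H_2(W)\to\Q$ and $1\le j\le N-1$, set
\[
   D_{\mu,j}F=\sum_C\mu([C])\cdot\big(F\text{ with $C$ decorated by }x^j\big),
\]
where $C$ runs over the components of the surface of $F$. This is the coefficient of
$t$ in $T_\chi F$ for $B=\Q[t]$ and $\chi(\gamma)=\exp(t\mu(\gamma)x^j)$. By
Theorem~\ref{thm:action}, the $D_{\mu,j}$ are well-defined commuting operators on
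$\Sk(W)$, of bidegree $(0,2j)$.

Every $h\in U(B)^k$ can be written uniquely as $h_i=\exp\big(\sum_jt_{i,j}x^j\big)$
with $t_{i,j}\in B$. On each filling we then have
$T_h=\exp\big(\sum_{i,j}t_{i,j}D_{\lambda_i,j}\big)$, and the series terminates
because $x^N=0$. It follows that
\begin{equation}\label{eq:kernel}
   \Sk(W)^\lambda=\bigcap_{i,j}\ker D_{\lambda_i,j}.
\end{equation}

Now suppose that $k_1=0$, so that $W$ is the trace of a framed link
$K=K_1\cup\dots\cup K_n$ in $S^3$. Let $e_1,\dots,e_n$ be the basis of $H_2(W)$ given
by the $2$-handles. In this basis the intersection form is the linking matrix of $K$.
For $p,q\in\Z_{\ge0}^n$, let $K(p,q)$ be the cable with $p_\ell$ positively and
$q_\ell$ negatively oriented parallel copies of $K_\ell$.

A class $v\in\KhR(K(p,q))$ defines a filling of $W$. It has one input ball, a slightly
shrunken copy of the $0$-handle, and its surface consists of parallel copies of the
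cores of the $2$-handles. Manolescu and Neithalath \cite[Theorem~1.1]{MN} show that
these fillings identify $\Sk(W;\beta)$ with the \emph{cabled Khovanov--Rozansky
homology} $\underline{\KhR}_\beta(K)$. This is the direct sum of the suitably shifted
groups $\KhR(K(p,q))$ with $p-q=\beta$, modulo their braid and annulus relations.

For a component $s$ of a cable, let $x_s$ be the operator that places a dot on $s$.

\begin{corollary}\label{cor:cables}
Let $X$ be a closed $4$-manifold with a trisection for which $k_1=0$, and let $K$ be as
above. Let $(\lambda_{i\ell})$ be any rational $k_3\times n$ matrix that is injective
on the kernel of the linking matrix of $K$. Then the operators
\[
   D_{i,j}=\sum_{\ell=1}^n\lambda_{i\ell}
   \Bigg(\sum_{\substack{s\text{ a positive}\\ \text{copy of }K_\ell}}x_s^{\,j}
   \ -\sum_{\substack{s\text{ a negative}\\ \text{copy of }K_\ell}}x_s^{\,j}\Bigg),
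   \qquad 1\le i\le k_3,\quad 1\le j\le N-1,
\]
descend to the cabled homology with rational coefficients. For every lift $\beta$ of
$\alpha\in H_2(X)$, there is a bigraded isomorphism
\[
   \Sk(X;\alpha)\ \cong\ \bigcap_{i,j}
   \ker\big(D_{i,j}\colon\underline{\KhR}_\beta(K)\to\underline{\KhR}_\beta(K)\big).
\]
\end{corollary}

\begin{proof}
The manifold $X$ is simply connected. As in the proof of
Theorem~\ref{thm:trisection}, the classes of the attaching spheres form a basis of the
kernel of the linking matrix. Put $\lambda_i(e_\ell)=\lambda_{i\ell}$. An invertible
rational change of the $\lambda_i$ does not alter the joint kernel, and after such a
change \eqref{eq:dual} holds with $\Lambda=\Q$.

The components of the filling defined by $v$ are the parallel cores, and their classes
are $\pm e_\ell$. By substitution, a decoration $x^j$ on the core bounded by $s$ can be
absorbed into the input ball, where it changes $v$ to $x_s^jv$. Hence
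$D_{\lambda_i,j}=D_{i,j}$. Now apply Theorem~\ref{thm:handles} and \eqref{eq:kernel}.
\end{proof}

\begin{remark}
The same computation gives equations over $\Z$. Take $\lambda$ as in
Theorem~\ref{thm:trisection} with $d=1$. Then $T_h$ acts on $\KhR(K(p,q))$ by
\[
   \prod_{i,\ell}\Bigg(
   \frac{\prod_{s\text{ a positive copy of }K_\ell}h_i(x_s)}
        {\prod_{s\text{ a negative copy of }K_\ell}h_i(x_s)}
   \Bigg)^{\lambda_i(e_\ell)}.
\]
Expand this expression as a polynomial in the coefficients of the $h_i$. The module
$\Sk(X;\alpha)$ is the joint kernel, on $\underline{\KhR}_\beta(K)$, of the
coefficients of the nonconstant monomials.
\end{remark}

We return to arbitrary $k_1$ and to the hypotheses of Theorem~\ref{thm:trisection}.

\begin{corollary}\label{cor:relations}
Let $F_1,\dots,F_r$ be lasagna fillings of $W$ such that $\lambda([C])=0$ for every
component $C$ of each of them. Then a linear relation among the $F_i$ holds in
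$\Sk(X)$ if and only if it holds in $\Sk(W)$.
\end{corollary}

\begin{proof}
Each $F_i$ is fixed by every $T_h$, and its total class lies in $\ker\lambda$. Two
distinct classes in $\ker\lambda$ have distinct images in $H_2(X)$, because $\lambda$
is injective on the span of the attaching spheres. So it is enough to consider one
class $\beta$ at a time, and there the claim is the injectivity in
Theorem~\ref{thm:trisection}(2).
\end{proof}

\begin{corollary}\label{cor:transfer}
An orientation-preserving embedding of $W$ in the interior of a $4$-manifold $Y$
induces a bidegree-preserving map $\Sk(X;0)\to\Sk(Y;0)$ that takes the empty filling
to the empty filling. In particular, if the empty filling of $Y$ is nonzero, then so
is that of $X$.
\end{corollary}

\begin{proof}
Compose the inverse of the isomorphism $\Sk(W;0)^\lambda\to\Sk(X;0)$ with the map
$\Sk(W;0)\to\Sk(Y;0)$. The empty filling has no components, so it lies in
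$\Sk(W;0)^\lambda$.
\end{proof}

In Corollary~\ref{cor:transfer} the attaching spheres need not bound balls in $Y$.
They may be knotted or homologically essential there.

\begin{remark}
When $b=b_1(X)$ is positive, the same method removes all but $b$ of the $3$-handles.
The group $H_3(X)\cong\Z^b$ is a direct summand of $H_3(X,W)\cong\Z^{k_3}$, since the
quotient embeds in the free group $H_2(W)$. After handle slides, the first $k_3-b$
attaching spheres are therefore independent in $H_2(W)$, and the last $b$ are
null-homologous. Over $\Q$, Theorem~\ref{thm:handles} applies to the first $k_3-b$
handles, and Theorem~\ref{thm:MWW} is needed only for the last $b$.

Some hypothesis on the classes of the spheres is necessary. For $X=S^1\times S^3$ and
$W=S^1\times B^3$, the attaching sphere $\Sigma$ bounds a $3$-ball in $W$. By (D2),
the operators $a_{1,j}$ then annihilate the empty filling. That filling is nonzero
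because $W$ embeds in $B^4$. So $\Sk(W;0)$ is not free over $P$.
\end{remark}

\end{document}
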